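\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Compact Lorentzian manifolds with a parallel null line]{On the
fundamental group of compact Lorentzian manifolds with a parallel null line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact Lorentzian manifold with a parallel null vector field fibres over
the circle. If only a null line is parallel, the orthogonal foliation need not
be given by a closed form, and it is natural to ask whether the manifold can be
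simply connected. We prove that its fundamental group is infinite whenever the
screen bundle has no Euclidean factor along any leaf and, more generally,
whenever the line lies in a Lorentzian plane field that is parallel along it.
No completeness is assumed. The case in which there is no such plane field is
not settled here.
\end{abstract}

\maketitle

\renewcommand{\thetheorem}{\Alph{theorem}}
\section*{Introduction}
A {\it parallel null line\/} in a Lorentzian manifold $(M,g)$ of dimension
$n\ge3$ is a null line subbundle $\cD\subset TM$ invariant under parallel
transport. Up to coverings and local products, such a line is present exactly
when the holonomy is special, since an irreducible connected holonomy group must
be all of $\mathrm{SO}_0(1,n-1)$, see \cite{DO}. The distribution $\cD^\perp$ is
tangent to a foliation of codimension one, and the {\it screen bundle\/}
$\cS=\cD^\perp/\cD$ inherits a positive definite fibre metric and a connection.

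The possible holonomy algebras have been classified \cite{Le,Ga}. Much less is
known about the topology of $M$ when $M$ is compact. If $\cD$ is spanned by a
parallel vector field, $M$ fibres over the circle \cite{Ti}, and if the
connection in $\cD$ is flat, then $b_1(M)\ge1$ by \cite[Lemma 12.1]{DR}. Further
information about Betti numbers and fundamental groups was obtained in
\cite{La,Sc,HK}, for foliations defined by a closed $1$-form and under curvature
assumptions on the screen. For dimension three, see \cite{Ze}. In general no
closed $1$-form is available. The foliation may have one-sided holonomy, and the
geodesics tangent to $\cD$ may be incomplete, cf.\ \cite{LS,HM}. This leaves the
question whether a compact Lorentzian manifold with a parallel null line can
have a finite fundamental group.

We answer it under a nondegeneracy condition. Let us call the screen {\it
curved\/} if there is no leaf of $\cD^\perp$ on whose universal covering the
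pullback of $\cS$ has a nonzero parallel section. For instance, the screen is
curved if each leaf contains a point at which the Ricci tensor restricted to
$\cD^\perp$ has its largest possible rank, $n-2$. No sign is imposed on the
curvature.

\begin{theorem}\label{A}
If a compact Lorentzian manifold $M$ has a parallel null line with a curved
screen, then $\pi_1M$ contains an element of infinite order.
\end{theorem}

Theorem~\ref{A} is derived in Section~\ref{second} from the next two results. In
both, $(M,g)$ is a compact, orientable and time-orientable Lorentzian manifold
with a parallel null line $\cD$. An {\it invariant plane field\/} is a
Lorentzian plane subbundle $\varPi\subset TM$ that contains $\cD$ and is
parallel along the curves tangent to $\cD$.

\begin{theorem}\label{B}
If the screen is curved, there exists an invariant plane field.
\end{theorem}

\begin{theorem}\label{C}
Suppose that there exists an invariant plane field.
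\begin{enumerate}
\item[(i)] If all geodesics tangent to $\cD$ are complete, then every closed
curve transverse to $\cD^\perp$, and in particular every closed timelike curve,
has infinite order in $\pi_1M$.
\item[(ii)] Otherwise, $\cD^\perp$ has a compact leaf that does not separate
$M$, and so $b_1(M)\ge1$.
\end{enumerate}
\end{theorem}

Theorem~\ref{B} is proved in Section~\ref{pfB}, and Theorem~\ref{C} in
Sections~\ref{first} and~\ref{second}. The missing closed form is replaced by an
area. The geodesics tangent to $\cD$ sweep out strips tangent to $\varPi$, and
moving such a strip along the screen preserves its area. This restricts the
holonomy of $\cD^\perp$ enough for a theorem of Haefliger to apply, unless some
strips have finite total area, and those strips lead to compact leaves.

We do not answer the question in full generality. What remains is described in
Section~\ref{further}.

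\renewcommand{\thetheorem}{\thesection.\arabic{theorem}}
\section{Preliminaries}\label{prel}
Manifolds are connected, and all objects are of class $C^\infty$ unless stated
otherwise. The letter $C$ denotes positive constants, and $a\asymp b$ means that
$a/b$ lies between two such constants.

Let $\cF$ be a codimension-one foliation of a compact Riemannian manifold $P$,
with a transverse vector field $U$. We write $x^r$ for the image of $x$ under
the flow of $U$ at time $r$, and fix a small $\rho>0$. The holonomy of a path in
a leaf is regarded as an increasing function of the parameter $r$ on the
$U$-curves through its endpoints. The following estimate is the one used by
Denjoy and Schwartz \cite{Schw}.

\begin{lemma}\label{dist}
Let $h_t$ be the holonomy of the initial part $[0,t]$ of a leafwise path of
speed at most $1$. If $I$ is an interval with $h_t(I)\subset[-\rho,\rho]$ for
$0\le t\le T$, then
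\[
|\log h_T'(r_1)-\log h_T'(r_2)|\le C\int_0^T|h_t(I)|\,dt\qquad
\text{for }r_1,r_2\in I,
\]
with $C$ independent of the path.
\end{lemma}

\begin{proof}
The function $t\mapsto h_t(r)$ solves an equation $\dot r=B(t,r)$ with
$\partial_r^2B$ uniformly bounded, and
$\partial_t\log h_t'(r)=(\partial_rB)(t,h_t(r))$.
\end{proof}

We also use two theorems of Haefliger \cite{Ha}, see also \cite{CC}.
\begin{enumerate}
\item[(H1)] If $\cF$ has a null-homotopic closed transversal, then some loop in
a leaf has {\it one-sided holonomy}: its holonomy germ is the identity on one
side of $0$, but not on the other.
\item[(H2)] The union of the compact leaves is closed.
\end{enumerate}
Suppose that a compact leaf $N$ is a limit of other compact leaves $N_j$. Each
$N_j$ meets a transversal in a finite set, so any given holonomy map of $N$
fixes the point of $N_j$ nearest to $N$, once $j$ is large. Hence $N_j$ is
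eventually a graph over $N$, and $N$ has {\it trivial linear holonomy}, that is,
$f'(0)=1$ for the holonomy $f$ of every loop in $N$.

A set is {\it saturated\/} if it is a union of leaves. A {\it border point\/} of
an open saturated set $O$ is a point $x\notin O$ such that $x^r\in O$ for all
small $r$ of one sign. Any connected open saturated set that meets both $O$ and
its complement contains a border point of $O$.

\section{The frame bundle of the screen}\label{frames}
Let $(M,g)$ and $\cD$ be as in Theorems~\ref{B} and~\ref{C}, and let $V$ be a
nowhere zero section of $\cD$. Since $R(X,Y)V$ is always a multiple of $V$, the
symmetries of the curvature tensor $R$ give
\begin{equation}\label{curv}
R(V,Z)=0,\qquad R(Z,Z')V=0,\qquad g(R(V,X)Z,Z')=0
\end{equation}
for $Z,Z'\in\cD^\perp$ and any $X$. Thus the curvature of $\cS$ vanishes when
one of its arguments is $V$. Also, the Ricci tensor restricted to $\cD^\perp$ is
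the contraction of the leafwise curvature of $\cS$, which justifies the Ricci
criterion stated before Theorem~\ref{A}.

Choose any Lorentzian plane field $\varPi\supset\cD$, and let $U$ be its null
section with $g(U,V)=1$. We identify $\cS$ with $\varPi^\perp$. As in
\cite{Mo,MZ}, we pass to the bundle $P\to M$ of oriented orthonormal frames
$p=(X_1,\dots,X_{n-2})$ of $\cS$. It is compact and has connected fibres. On $P$
we have the horizontal lifts of $U$ and $V$, denoted by the same letters, and
vector fields $E_1,\dots,E_m$. The first $n-2$ of these are the horizontal lifts
at $p$ of the vectors $X_i$, and the rest are a basis of the fundamental
vertical fields. We declare $U,V,E_1,\dots,E_m$ orthonormal. The fields $V$ and
$E_i$ span a foliation $\cF$, whose leaves are the preimages of the leaves of
$\cD^\perp$.

If $u$ is a local submersion to $\R$ that is constant along $\cD^\perp$, its
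gradient is $V_u=(Uu)V$. We use the same symbol for the horizontal lift of
$V_u$.

\begin{lemma}\label{comm}
Each $[V,E_i]$ is a multiple of $V$. If $\varPi$ is an invariant plane field,
then $U$ and $V$ span an integrable distribution on $P$, while $[V_u,E_i]=0$ for
all $i$, and $V_u$ preserves the volume element of $P$.
\end{lemma}

\begin{proof}
The Hessian of $u$ is symmetric and $\nabla V_u$ takes values in $\cD$. So the
Hessian is a multiple of $du\otimes du$, and $V_u$ is parallel along
$\cD^\perp$. The flow of $V_u$ on $M$ therefore acts on $\cD^\perp$ by parallel
transport. By (\ref{curv}), the lifted flow preserves the connection form. It
also preserves the fundamental fields. Hence it preserves each $E_i$ modulo $V$,
and preserves it exactly if $\varPi^\perp$ is parallel along $\cD$.

In the latter case $[V,U]=\nabla_VU-\nabla_UV$ is a section of $\varPi$, and by
(\ref{curv}) this relation lifts to $P$. Finally, $[V_u,V]=-(VUu)V$, and
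$[V_u,U]=(VUu)U$ modulo $V$, so that $V_u$ has divergence zero.
\end{proof}

Let $\varPhi_t$ be the flow of $V$ on $P$. Its orbits will be called {\it
lines}. For $s\in\R^m$ we write $x\cdot s$ for the image of $x$ under the
time-one map of $\sum s_iE_i$. A {\it slide\/} is a finite composite of maps
$x\mapsto x\cdot s$. Slides preserve every leaf of $\cF$ and send oriented lines
to oriented lines.

The maps $(t,s)\mapsto\varPhi_t(x\cdot s)$ are charts in the leaves, and a
segment of a line can be pushed along a slide. Consequently, every path in a
leaf is homotopic, with fixed endpoints, to the trajectory of a slide followed
by a segment of a line.

\section{Proof of Theorem~\ref{B}}\label{pfB}
Lorentzian planes containing $\cD_x$ correspond bijectively to points $\xi$ of
the affine space $A_x=\{\xi\in T_xM/\cD_x:g(\xi,V)=1\}$, which is modelled on
$\cS_x$. For a frame $p$ over $x$ and a slide $\sigma$, let $\xi_\sigma$ be the
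parallel translate of $\xi$, in the bundle $TM/\cD$, along the projected
trajectory from $p$ to $\sigma(p)$. Write $\sigma(p)=(X_1,\dots,X_{n-2})$. By
(\ref{curv}), $R(X_i,X_j)\xi_\sigma\in\cS$. Given a finite set $\varSigma$ of
slides, put
\[
q_p(\xi)=\sum_{\sigma\in\varSigma}\sum_{i,j}|R(X_i,X_j)\xi_\sigma|^2 .
\]
This is a nonnegative polynomial on $A_x$ of degree at most two.

By (\ref{curv}), over any leaf of $\cD^\perp$ the connection in $TM/\cD$ is,
locally, pulled back from the space of curves tangent to $\cD$. So transport
along $\cD$ commutes with transport along slides, and it preserves the leafwise
curvature. It therefore carries $q_p$ to a positive multiple of
$q_{\varPhi_tp}$, with a factor that depends only on the curve in $M$ and comes
from renormalizing $\xi$.

Suppose that $Z\in\cS_x$ is annihilated by the leafwise curvature operators
transported back along all slides. By the last paragraph, the same is true for
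paths made of slides and segments of lines, and then, by approximation, for all
leafwise paths. The Ambrose--Singer theorem shows that $Z$ extends to a parallel
section over the universal covering of the leaf. As the screen is curved, $Z=0$.

Thus, for each $p$, some finite set $\varSigma$ makes $q_p$ strictly convex. By
compactness, one set $\varSigma$ serves for all $p$. The average of $q_p$ over
the frames at $x$ has a unique minimum point in $A_x$, which depends smoothly on
$x$. The corresponding plane field is parallel along $\cD$. \qed

\section{Lines and strips}\label{strips}
From now on $\varPi$ is an invariant plane field, and we work in $P$. Continuing
a function $u$ along a line, we obtain from $V_u$ an {\it affine parameter\/} on
the line. It is also an affine parameter of the geodesic to which the line
projects. By Lemma~\ref{comm}, slides preserve affine parameters, provided that
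$u$ is continued along the slide. A line is {\it forward finite\/} (or {\it
backward finite}) if its affine parameter is bounded above (or below), and {\it
complete\/} if it is neither.

The {\it strip\/} of $x$ is the immersion
\[
S_x:\R\times[-\rho,\rho]\to P,\qquad S_x(t,r)=(\varPhi_tx)^r .
\]
It is tangent to $U$ and $V$. In the strip, the line $L_r$ through $x^r$ is the
graph of $t\mapsto h_t(r)$, where $h_t$ is the holonomy along the line of $x$.
Choose $u$ equal to $r$ on $L_r$, and let $\tau_t(r)$ be the signed affine
length of the part of $L_r$ over $[0,t]$. Since $Uu=1/h_t'(r)$, we have
\begin{equation}\label{tau}
\partial_t\tau_t(r)\asymp h_t'(r).
\end{equation}
The area element for which $U,V$ is a unit frame equals $dr\,d\tau$ in the
coordinates $(r,\tau)$, and it is comparable to the Euclidean area element of
the domain of $S_x$. We write $c(t)=h_t'(0)$. The logarithmic derivatives in $t$
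of $c(t)$ and of $h_t(r_2)-h_t(r_1)$ are bounded. Two distinct lines of a strip
are {\it asymptotic\/} if the latter difference tends to $0$ as $t\to\infty$, or
as $t\to-\infty$.

Let $\cW$ be the union of the lines that are finite in both directions. For
$y\in\cW$, let $\lambda(y)$ be the total affine length of the line of $y$,
normalized so that $V_u=V$ at $y$.

\begin{lemma}\label{finite}
The following statements, and their backward versions, hold.
\begin{enumerate}
\item[(a)] The forward finite lines form an open saturated set. If the line of
$x$ is forward finite, then $h_t'(r)\asymp c(t)$ for all $t\ge0$ and all small
$r$, and so the lines $L_r$ with $r$ small are asymptotic to one another.
\item[(b)] If two lines stay in a strip for all large $t$, and the region
between them has finite area for such $t$, then they are forward finite and
asymptotic.
\item[(c)] The set $\cW$ is open and saturated, $\lambda$ is continuous, and the
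measure $\mu=\lambda\,dr$ on $U$-curves in $\cW$ is holonomy invariant. The
limit sets of a line in $\cW$ do not meet $\cW$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $c$ is integrable on $[0,\infty)$, and hence tends to $0$. As long as
$|h_t(r)|\le2|r|c(t)$, Lemma~\ref{dist} gives
\[
|\log h_t'(r^*)-\log c(t)|\le C|r|\int_0^\infty c
\]
for $r^*$ between $0$ and $r$. For small $r$ this keeps the first inequality
strict, so it holds for all $t\ge0$. Saturation follows since slides preserve
affine parameters.

In (b), Lemma~\ref{dist} shows that $h_t'$ on either line is comparable to the
width of the region. The width is integrable, and so tends to $0$.

In (c), continuity follows from (a) by dominated convergence. The measure is
invariant because $\lambda\,dr$ is the area of the region swept out by the lines
through $dr$, which slides and the flow of $V$ preserve. Finally,
$\lambda(\varPhi_ty)=\lambda(y)/c(t)\to\infty$ as $|t|\to\infty$.
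\end{proof}

A {\it return\/} of $x$ is a pair $(a,s)$, with $s$ small, such that
$\varPhi_ax=x\cdot s$. The slide by $s$ then maps the line of $x$ onto itself, so
the same vectors $s$ occur in returns of all points of that line. We call a line
{\it confined\/} if it is relatively compact in its leaf, for the manifold
topology of the leaf. The union $\cC$ of the confined lines is saturated. The
next lemma is an elementary version of a standard property of Riemannian flows,
cf.\ \cite{Mo}.

\begin{lemma}\label{returns}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $x\in\cC$.
\item[(ii)] For every $\ve>0$, the point $x$ has infinitely many returns with
$|s|\le\ve$.
\item[(iii)] For every $\ve>0$ there are returns $(t_j,s_j)$, $j\in\Z$, with
$t_0=0$, $|s_j|\le\ve$ and $2\le t_{j+1}-t_j\le C(\ve)$.
\end{enumerate}
In particular, $\cC\cap\cW=\emptyset$.
\end{lemma}

\begin{proof}
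Clearly (iii) implies (i). Assume (i). Either the line is closed, or two of its
points at distinct integer times are arbitrarily close in the leaf, which gives
returns with $s\ne0$ arbitrarily small. In both cases (ii) holds.

Assume (ii). Only finitely many returns have $a$ in a given bounded set. Sliding
by $-s$ turns a return $(a,s)$ into a return whose time has the opposite sign.
So there are returns with $s\to0$ and $a\to\infty$, and others with $s\to0$ and
$a\to-\infty$.

Let $K$ be the closure of the set of all $s$ with $|s|\le\ve$ that occur in
returns. For $s\in K$, the line of $x\cdot s$ is the image of the line of $x$
under an arbitrarily small slide. It therefore meets the disc
$\{x\cdot s':|s'|<\ve\}$ at some time greater than $2$ and at some time less
than $-2$. By compactness of $K$ these times can be chosen bounded, and (iii)
follows by induction. The last claim is immediate from Lemma~\ref{finite}(c).
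\end{proof}

\begin{lemma}\label{asym}
Two asymptotic lines cannot both be confined.
\end{lemma}

\begin{proof}
Let $x\in\cC$ lie on one of them. At the times $t_j$ of
Lemma~\ref{returns}(iii), the other line passes through points
$(x\cdot s_j)^{r_j}$ with $0\ne r_j\to0$. These lie in infinitely many plaques
of a small foliation chart, which is impossible for a relatively compact subset
of a leaf.
\end{proof}

The next lemma uses the finiteness of volume to bound the width of a gap, as is
customary in the theory of open saturated sets \cite{Di,CC}.

\begin{lemma}\label{border}
Let $O$ be a union of lines. Suppose that $x^r\in O$ for all small $r$ of one
sign, while $x\cdot s\notin O$ for all small $s$. Then $x\in\cC\cup\cW$.
\end{lemma}

\begin{proof}
Let the sign be positive, and assume that $x\notin\cC$. Choose $\ve$ so that $x$
has only finitely many returns with $|s|\le\ve$, and $x\cdot s\notin O$ for
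$|s|\le\ve$. The latter property passes to every point of the line of $x$.

Fix $\eta>0$ much smaller than $\ve$. Let $w(t)>0$ be the largest $r\le\eta$
such that $S_x(t,r^*)\in O$ for $0<r^*<r$. Then $w(t)\asymp w(t^*)$ whenever
$|t-t^*|\le1$. For $k\in\Z$, the set
\[
B_k=\{\varPhi_a(S_x(k,r)\cdot s):|a|<\eta,\ 0<r<w(k),\ |s|<\eta\}
\]
has volume comparable to $w(k)$.

Suppose that $B_k$ meets $B_l$. Interchanging $k$ and $l$ if necessary, we can
write $\varPhi_lx=\varPhi_a(S_x(k,r)\cdot s)$ with $r\ge0$ and $a,s$ of order
$\eta$. A common point of the two sets lies above the plaque of $\varPhi_lx$,
and so $r<w(k)$. If $r$ were positive, the point
$S_x(k,r)=(\varPhi_{l-a}x)\cdot(-s)$ would be both in $O$ and outside $O$. Hence
$r=0$, and $s$ is one of finitely many vectors. As the line is not closed, $s$
and either of the indices $k,l$ determine the other index up to a bounded error.

So each $B_k$ meets a bounded number of the others, and $w$ is integrable on
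$\R$. In particular, $w(t)<\eta$ for all $t\ge t_0$, with some $t_0$. A line
through $S_x(t_0,r)$, where $0<r<w(t_0)$, stays at height at most $w(t)$ for all
$t\ge t_0$. By Lemma~\ref{finite}(b), the line of $x$ is forward finite. In the
same way it is backward finite.
\end{proof}

\section{Holonomy near a confined line}\label{confined}
In this section $x\in\cC$ is a point whose line is complete.

Every loop at $x$ in its leaf is homotopic to one that follows a slide $\sigma$
to a point $\sigma(x)=\varPhi_ax$ and then goes back along the line. Let $f$ be
its holonomy. Define $t'$, continuously in $t$, by
$\sigma(\varPhi_tx)=\varPhi_{t'}x$ and $0'=a$. Since $\sigma$ preserves affine
parameters,
\begin{equation}\label{shift}
\tau_{t'}(0)=\tau_t(0)/f'(0)+\tau_a(0).
\end{equation}
In particular, every return $(a,s)$ defines such a loop, with $\sigma$ the slide
by $s$. If $a>0$, then $t'\ne t$ for all $t$. The affine map (\ref{shift}) of
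$\R$ then has no fixed point, and so $f'(0)=1$.

Fix a small $\ve$ and returns $(t_j,s_j)$ as in Lemma~\ref{returns}(iii).
Consider the segment of the line from $x\cdot s_j$ to $x\cdot s_{j+1}$. Sliding
it by $-s_j$, we see that its holonomy, read on the $U$-curve of $x$ by means of
plaques, is the inverse of the holonomy of a return $(a,s)$, with $a$ positive
and bounded and $s$ of order $\ve$. Only finitely many returns arise in this
way. We denote by $\varGamma_x$ the finite set of their holonomies. They all
have derivative $1$ at $0$, and hence
\begin{equation}\label{cone}
c(t)\asymp1\qquad\text{for all }t\in\R.
\end{equation}

\begin{lemma}\label{area}
Let $\sigma,a,f$ be as above, with $f'(0)=1$. There is $\rho_1>0$ with the
following property. For small $r>0$, let $w(t)=h_t(r)$, and let $J\ni0$ be an
interval on which $w\le\rho_1$. Put
\[
D(t)=\int_r^{f(r)}\tau_t(r^*)\,dr^*,
\]
the signed area between $L_r$ and $L_{f(r)}$ over $[0,t]$. Then
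\begin{equation}\label{main}
D(t')+G(t)\ \text{ is constant on }J,
\end{equation}
for some function $G$ with $|G|\le Cw$. If $a>0$, then $G$ is positive and
$G\asymp w$. The constants do not depend on $r$ or $J$.
\end{lemma}

\begin{proof}
The map $(z,e)\mapsto z\cdot e$, with $z$ in the strip and $e$ small, is a local
diffeomorphism under which lines correspond to the sets
$(\text{line})\times\{e\}$.

Let $0\le r^*\le r$ and $t\in J$. The image under $\sigma$ of the point of
$L_{r^*}$ over $t$ is at distance $O(w(t))$ from $S_x(t',0)$. It thus equals
$z_t\cdot e$, where $z_t$ is a point of the strip at distance $O(w(t))$ from
$(t',0)$. As $t$ varies, this image moves along a line. Hence $e$ does not
depend on $t$, and $z_t$ moves along a line of the strip. Taking $t=0$, we see
that this line is $L_{f(r^*)}$.

Both $\sigma$ and the slide by $e$ preserve affine parameters, while the loop
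changes $u$ by $f$. So the affine parameter of $z_t$ on $L_{f(r^*)}$ equals
$\tau_t(r^*)/f'(r^*)+k(r^*)$, with $k$ independent of $t$. By (\ref{tau}),
\[
\tau_{t'}(f(r^*))=\tau_t(r^*)/f'(r^*)+k(r^*)
+O\bigl(w(t)\,h_{t'}'(f(r^*))\bigr).
\]
Multiply by $f'(r^*)$ and integrate over $[0,r]$. Writing
$A(t,r)=\int_0^r\tau_t$, and using $h_{t'}(f(r))=O(w(t))$, we get
\[
A(t',f(r))=A(t,r)+\mathrm{const}+O(w(t)^2).
\]
Since $A(t',f(r))=A(t',r)+D(t')$, this is (\ref{main}), with
$G(t)=A(t',r)-A(t,r)+O(w(t)^2)$.

By (\ref{shift}) and (\ref{cone}), $t'-t$ is bounded, and for $a>0$ it is also
bounded below by a positive constant. Thus $A(t',r)-A(t,r)$, the area under
$L_r$ between $t$ and $t'$, is $O(w(t))$, and it is comparable to $w(t)$ when
$a>0$. It remains to take $\rho_1$ small.
\end{proof}

From now on $\rho_1$ is a constant that works for all elements of $\varGamma_x$.

\begin{lemma}\label{local}
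For all $r\ne0$ close to $0$, the following hold.
\begin{enumerate}
\item[(a)] If $r$ is fixed by every element of $\varGamma_x$, then
$x^r\in\cC$. Moreover, the holonomy $f$ of any given loop with $f'(0)=1$ fixes
all such $r$ that are close enough to $0$.
\item[(b)] Otherwise, $L_r$ is incomplete and not confined. In this case it is
impossible that $|h_t(r)|\le\rho_1$ for all $t\in\R$ and $h_t(r)\to0$ both as
$t\to\infty$ and as $t\to-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $r>0$. In (a), the line $L_r$ meets a fixed compact part of
the plaque of $x^r$ at all the times $t_j$. So it is confined, and $w(t)=O(r)$
on $\R$. Suppose that $f(r)\ne r$. By (\ref{main}), $D$ is bounded, and by
Lemma~\ref{finite}(b) the lines $L_r$ and $L_{f(r)}$ are asymptotic. They lie in
one leaf, so both are confined. This contradicts Lemma~\ref{asym}.

In (b), take $f\in\varGamma_x$ with $f(r)\ne r$, and suppose first that
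$f(r)>r$. Then $D$ is increasing, so $G$ is decreasing. Therefore
\begin{equation}\label{mono}
w(t_2)\le Cw(t_1)\qquad\text{whenever }t_1\le t_2\text{ in }J .
\end{equation}
For small $r$ this allows us to take $J=[0,\infty)$. As $G>0$, the function $D$
is bounded on $J$. Hence $L_r$ and $L_{f(r)}$ are forward finite and asymptotic.
They lie in one leaf, so by Lemma~\ref{asym} neither is confined. Also,
(\ref{mono}) prevents $w$ from staying below $\rho_1$ and tending to $0$ as
$t\to-\infty$. If $f(r)<r$, the same argument applies with time reversed.
\end{proof}

\section{Proof of Theorem~\ref{C}, first part}\label{first}
Assume that all lines are complete, so that $\cW=\emptyset$. We show that there
is no one-sided holonomy. Loops in the leaves of $\cD^\perp$ lift to loops in
the leaves of $\cF$ with the same holonomy, so it suffices to work in $P$.

Suppose that a loop at $x$, given by a slide $\sigma$ and a segment of the line,
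has one-sided holonomy $f$. Then $f'(0)=1$. Let $f$ be the identity on the
negative side.

We claim that $x\in\cC$. Assume the contrary. By Lemma~\ref{returns}, the only
return of $x$ with $s$ sufficiently small is then $(0,0)$. For a small $\eta>0$,
let $O$ be the set of all $y$ with the following property: there is $s$ with
$|s|<\eta$ such that $\sigma(y)\cdot s$ lies on the line of $y$, and the loop
formed by the two slides and a suitable segment of that line has a trivial
holonomy germ. Moving $y$ along its line changes this loop by a free homotopy in
the leaf. So $O$ is a union of lines. It contains $x^r$ for all small $r<0$.

Suppose that $x\cdot e\in O$ for a small $e$. Move the base point of the
corresponding loop back to $x$. We obtain a loop with trivial holonomy, which
consists of $\sigma$, a slide by some $s'=O(|e|+\eta)$, and a segment of the
line of $x$. As $\sigma(x)$ lies on this line, $s'$ occurs in a return of $x$.
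For small $e$ and $\eta$ this forces $s'=0$. Since the line is not closed, the
loop is then the original one, whose holonomy is not trivial. Hence
$x\cdot e\notin O$ for all small $e$. Lemma~\ref{border} now gives
$x\in\cC\cup\cW=\cC$, which proves the claim.

Case (b) of Lemma~\ref{local} cannot occur, all lines being complete. By case
(a), $f$ is the identity near $0$, a contradiction.

According to (H1), no closed transversal in $M$ is null-homotopic. Applying this
to the iterates of a closed transversal, we obtain Theorem~\ref{C}(i). \qed

\section{Incomplete lines}\label{incomplete}
Throughout this section we assume that some line is incomplete.

\begin{lemma}\label{dich}
Let the line of $x$ be incomplete. Then $x\in\cC\cup\cW$, and $x^r\in\cW$ for
all small $r\ne0$.
\end{lemma}

\begin{proof}
Let the line be forward finite. Denote by $Z$ the closed saturated set formed by
the lines that are not backward finite, and by $Y$ the interior of the set of
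forward finite lines in $Z$.

On $Y$, consider the map that moves each point backward along its line so as to
double the remaining affine length. It is a bijection of $Y$. Since the fields
$V_u$ preserve volume, it doubles volume. Therefore $Y$ is empty.

Take an open $U$-segment $I$ through $x$ whose lines are forward finite and
asymptotic to one another. Then $Z\cap I$ is closed and nowhere dense in $I$. An
endpoint in $I$ of a component of $I\smallsetminus Z$ is a border point of
$P\smallsetminus Z$, and so lies in $\cC$ by Lemma~\ref{border}. By
Lemma~\ref{asym}, there is at most one such endpoint. Thus $Z\cap I$ is empty or
consists of a single point of $\cC$, and our assertion follows.
\end{proof}

\begin{lemma}\label{all}
The manifold $P$ is the disjoint union of the nonempty sets $\cC$ and $\cW$. In
particular, $\cC$ is closed.
\end{lemma}

\begin{proof}
By Lemma~\ref{dich}, $\cW\ne\emptyset$. The saturated set $\cC\cup\cW$ is open,
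in view of Lemmas~\ref{dich} and~\ref{local}. By Lemma~\ref{border} it has no
border points, and so it equals $P$. By Lemma~\ref{finite}(c), $\cW\ne P$.
\end{proof}

By a {\it border leaf\/} we mean a leaf through a border point of $\cW$. Border
leaves exist, and they are contained in $\cC$.

\begin{lemma}\label{compact}
Every border leaf $N$ is compact.
\end{lemma}

\begin{proof}
Let $\cW$ be adjacent to $N$ on the positive side, and fix a small $\delta>0$.
For $y\in N$, let $w(y)$ be the minimum of $\delta$ and the first $r>0$ with
$y^r\in\cC$. If $w(y)<\delta$, we call $\{y^r:0<r<w(y)\}$ the {\it gap\/} at
$y$. The function $w$ is positive and continuous, and its values at points
within unit distance in $N$ are comparable. The map $(y,r)\mapsto y^r$ is
injective on the set where $0<r<w(y)$. So $w$ is integrable over $N$. Since $N$
is complete and has bounded geometry, the set $\{w=\delta\}$ is compact, and $N$
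itself is compact if $\inf w>0$.

Suppose that $w(y_j)\to0$. Let $K$ be the union of $\{w=\delta\}$ and one
further point of $N$, and join $K$ to $y_j$ by a shortest path in $N$. Along
such a path the integral of $w$ is bounded independently of $j$, because balls
of radius $1/2$ about its points at integer distances are disjoint. The holonomy
of the path carries the gap at its initial point onto the gap at $y_j$, with
uniformly bounded distortion by Lemma~\ref{dist}. The middle thirds of the gaps
at the initial points lie in a fixed compact subset of $\cW$. Consequently, for
some $\kappa>0$,
\begin{equation}\label{bdd}
\begin{array}{l}
\text{the gap at $y_j$ contains an interval of relative length at least
$\kappa$,}\\
\text{whose $\mu$-measure is bounded independently of $j$.}
\end{array}
\end{equation}

We may assume that $y_j\to x\in\cC$. By means of plaques, the gaps become
intervals $J_j$ on the $U$-curve of $x$. Their lengths $\ve_j$ tend to $0$, and
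their endpoints lie in $\cC$ and tend to $0$. By Lemma~\ref{dich}, the line of
$x$ is complete. By Lemma~\ref{local}, every $f\in\varGamma_x$ fixes these
endpoints.

So $f$ has infinitely many fixed points accumulating at $0$, and $f''(0)=0$.
Since $f'=1$ somewhere in $J_j$, we have $|f'-1|\le\eta_j\ve_j$ on $J_j$, with
$\eta_j\to0$. For $r\in J_j$ this gives
$h_{t_k}'(r)\ge C^{-1}(1+\eta_j\ve_j)^{-k}$ for all $k\ge0$. By (\ref{tau}),
$\lambda\ge(C\eta_j\ve_j)^{-1}$ on $J_j$. Any subinterval of $J_j$ of relative
length comparable to $\kappa$ thus has $\mu$-measure at least
$\kappa/(C\eta_j)$. This contradicts (\ref{bdd}).
\end{proof}

\begin{lemma}\label{linear}
A border leaf $N$ whose lines are complete has trivial linear holonomy.
\end{lemma}

\begin{proof}
Let $x\in N$, with $x^r\in\cW$ for small $r>0$. On this side all holonomy maps
preserve $\mu$, so they are translations in the coordinate $\int\mu$. By
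Lemma~\ref{local}(a), some $f\in\varGamma_x$ is a nontrivial translation. The
$\mu$-measure of the interval between $r$ and $f(r)$ is then a positive
constant, while its length is $O(r^2)$.

Suppose that some holonomy map has derivative less than $1$ at $0$. As it is of
class $C^2$ and preserves $\mu$, iterating it gives $\lambda(x^r)=O(1/r)$. The
above measure would then be $O(r)$, which is impossible.
\end{proof}

\begin{lemma}\label{nocap}
If a compact leaf $N$ separates $P$, then neither component of
$P\smallsetminus N$ is contained in $\cW$.
\end{lemma}

\begin{proof}
Suppose that the component $\varOmega$ on the positive side is contained in
$\cW$. By Lemma~\ref{finite}(c), every line in $\varOmega$ tends to $N$ in both
time directions.

A line that stays near $N$ lies in the strip of a point $x\in N$. So, for some
$x\in N$, the values $h_t(r)$ remain small for $t\ge0$ and tend to $0$ as
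$t\to\infty$, first for one $r>0$ and then for all smaller $r>0$. This property
passes to every $x\in N$, since slides preserve $N$ and change the distance from
$N$ by bounded factors. The same holds for $t\to-\infty$.

If the lines of $N$ are complete, this contradicts Lemma~\ref{local}, as
$x^r\notin\cC$. If they are, say, forward finite, Lemma~\ref{finite}(a) and
compactness give $h_t(r)\le Cr$ for all $x\in N$, $t\ge0$ and small $r>0$. Then
no line in $\varOmega$ can tend to $N$ as $t\to-\infty$, again a contradiction.
\end{proof}

\section{Proofs of Theorem~\ref{C}, second part, and of
Theorem~\ref{A}}\label{second}
Assume that some line is incomplete. Let $\cK$ be the family of all compact
leaves of $\cF$ that are border leaves or have trivial linear holonomy. By
Lemma~\ref{compact}, $\cK$ contains all border leaves, and so it is nonempty.
Suppose that every leaf in $\cK$ separates $P$.

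Among all pairs $(N,\varOmega)$, where $N\in\cK$ and $\varOmega$ is a component
of $P\smallsetminus N$, there is one for which $\varOmega$ has the least volume.
In fact, by (H2) and the remark following it, any sequence of distinct leaves in
$\cK$ has a subsequence that converges, as graphs, to a leaf in $\cK$.

For this pair, $\varOmega$ contains no leaf $N'\in\cK$. Otherwise the component
of $P\smallsetminus N'$ not containing $N$ would have smaller volume. In
particular, $\varOmega$ contains no border leaf, and so it is contained in $\cW$
or in $\cC$. By Lemma~\ref{nocap}, $\varOmega\subset\cC$.

Lemma~\ref{dich} now shows that the lines of $N$ are complete. The linear
holonomy of $N$ is trivial, either by the definition of $\cK$ or by
Lemma~\ref{linear}. Apply Lemma~\ref{local} at a point $x\in N$. For small $r$
with $x^r\in\varOmega$ we are in case (a), since $x^r\in\cC$. Hence each of
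finitely many generators of $\pi_1N$ has trivial holonomy on the side of
$\varOmega$. The leaves in $\varOmega$ close to $N$ are therefore compact and
have trivial holonomy. They belong to $\cK$, a contradiction.

So some compact leaf does not separate $P$. Its image is a compact, cooriented
leaf of $\cD^\perp$ that does not separate $M$. Intersection with it defines a
nonzero class in $H^1(M,\Z)$, and Theorem~\ref{C}(ii) follows. \qed

\begin{proof}[Proof of Theorem~{\rm\ref{A}}]
We pass to a finite covering that is orientable and time-orientable. The screen
remains curved, and so, by Theorem~\ref{B}, Theorem~\ref{C} applies. In case
(i), note that every cooriented codimension-one foliation of a compact manifold
has a closed transversal. In case (ii), $\pi_1M$ maps onto $\Z$. Either way
there is an element of infinite order.
\end{proof}

\section{Further remarks}\label{further}
Both alternatives in Theorem~\ref{C} occur for curved screens. Take the product
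of a Lorentzian $2$-torus with a compact Riemannian manifold whose universal
covering has no Euclidean factor. A flat torus gives (i), and the Clifton--Pohl
torus gives (ii). Adding to the metric an arbitrary function times the square of
$g(V,\,\cdot\,)$ leaves $\cD$ parallel and the screen curved.

Curvature enters our argument only through Theorem~\ref{B}. Sections
\ref{strips}--\ref{second} use nothing but the compactness of $P$ and the
relations in Lemma~\ref{comm}. They apply to any compact manifold with a frame
$U,V,E_1,\dots,E_m$ satisfying those relations, in which $V$ and the $E_i$ span
a foliation.

Finally, suppose that a compact Lorentzian manifold with a parallel null line
has a finite fundamental group. By \cite[Lemma 12.1]{DR}, the connection in
$\cD$ is not flat. By our results, the screen has a Euclidean factor along some
leaf, and there is no invariant plane field. We have not excluded this case.
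Without an invariant plane field, the lines near a confined line might drift
away from it along the Euclidean factor, and the proof of Lemma~\ref{area} would
no longer apply.

\begin{thebibliography}{99}
\bibitem{CC} A. Candel and L. Conlon, {\it Foliations I}, Grad. Stud. Math. 23,
Amer. Math. Soc., Providence, 2000.

\bibitem{DR} A. Derdzinski and W. Roter, On compact manifolds admitting
indefinite metrics with parallel Weyl tensor, J. Geom. Phys. 58 (2008),
1137--1147.

\bibitem{Di} P. R. Dippolito, Codimension one foliations of closed manifolds,
Ann. of Math. 107 (1978), 403--453.

\bibitem{DO} A. J. Di Scala and C. Olmos, The geometry of homogeneous
submanifolds of hyperbolic space, Math. Z. 237 (2001), 199--209.

\bibitem{Ga} A. S. Galaev, Metrics that realize all Lorentzian holonomy
algebras, Int. J. Geom. Methods Mod. Phys. 3 (2006), 1025--1045.

\bibitem{Ha} A. Haefliger, Vari\'et\'es feuillet\'ees, Ann. Scuola Norm. Sup.
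Pisa (3) 16 (1962), 367--397.

\bibitem{HM} M. Hanounah and L. Mehidi, On completeness of foliated structures,
and null Killing fields, arXiv:2403.15722.

\bibitem{HK} R. Hounnonkpe and S. Kalivogui, Fundamental group of compact decent
spacetimes with lightlike hypersurface curvature, arXiv:2608.14187.

\bibitem{La} K. L\"arz, Riemannian foliations and the topology of Lorentzian
manifolds, arXiv:1010.2194.

\bibitem{Le} T. Leistner, On the classification of Lorentzian holonomy groups,
J. Differential Geom. 76 (2007), 423--484.

\bibitem{LS} T. Leistner and D. Schliebner, Completeness of compact Lorentzian
manifolds with abelian holonomy, Math. Ann. 364 (2016), 1469--1503.

\bibitem{MZ} L. Mehidi and A. Zeghib, On completeness and dynamics of compact
Brinkmann spacetimes, arXiv:2205.07243.

\bibitem{Mo} P. Molino, {\it Riemannian foliations}, Progr. Math. 73,
Birkh\"auser, Boston, 1988.

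\bibitem{Sc} D. Schliebner, On Lorentzian manifolds with highest first Betti
number, arXiv:1311.6723.

\bibitem{Schw} A. J. Schwartz, A generalization of a Poincar\'e--Bendixson
theorem to closed two-dimensional manifolds, Amer. J. Math. 85 (1963), 453--458.

\bibitem{Ti} D. Tischler, On fibering certain foliated manifolds over $S^1$,
Topology 9 (1970), 153--154.

\bibitem{Ze} A. Zeghib, Geodesic foliations in Lorentz 3-manifolds, Comment.
Math. Helv. 74 (1999), 1--21.
\end{thebibliography}

\end{document}
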